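\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\Ti}{\mathcal{T}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ei}{\mathcal{E}}
\newcommand{\Bi}{\mathcal{B}}
\newcommand{\dt}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\arc}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\diam}{diam}

\title{Quasisymmetric rigidity of Brownian and stable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quasisymmetric maps between stable trees of index $\gamma\in(1,2]$, the case $\gamma=2$ being the Brownian continuum random tree. We first prove that, almost surely, no open subset of a stable tree embeds quasisymmetrically into an independent stable tree, whatever the two indices. In particular, two independent Brownian trees, although homeomorphic, are not quasisymmetrically equivalent. We then show that the identity is the only quasisymmetric embedding of a stable tree into itself. Finally, we prove that a $\gamma$-stable tree can be coupled with a $\gamma'$-stable tree so as to embed into it if and only if $\gamma'\le\gamma$. The obstructions come from exceptional local branching, which we quantify through Poisson counts of tall subtrees.
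\end{abstract}

\section{Introduction}

The Brownian continuum random tree of Aldous \cite{Aldous} is the scaling limit of large critical Galton--Watson trees with finite variance. It belongs to the family of Lévy trees, developed by Le Gall and Le Jan \cite{LGLJ} and Duquesne and Le Gall \cite{DLG02,DLG05} to describe the genealogy of continuous state branching processes. The self-similar members of this family are the \emph{stable trees}, with branching mechanism $\psi(\lambda)=\lambda^\gamma$, $\gamma\in(1,2]$. The Brownian tree corresponds to $\gamma=2$. We write $\Nb_\gamma(\dt\Ti)$ for the $\sigma$-finite law of the $\gamma$-stable tree, viewed as a compact rooted metric space $(\Ti,d,\rho)$.

The metric geometry of these spaces is well understood. By \cite{HM,DLG05}, their Hausdorff dimension is
\[
  \kappa:=\frac{\gamma}{\gamma-1}.
\]
A finer description is due to Balança \cite{Bal}, who considered the local branching number
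\[
  n_b(\sigma,\delta):=\#\bigl\{\text{components of }\Ti\setminus\overline B(\sigma,\delta)\text{ with diameter}>\delta\bigr\}.
\]
For $\gamma<2$, he determined the size of the sets of vertices where this number is exceptionally large, at all levels of the tree simultaneously. His approach is to count subtrees with a prescribed rare behaviour. By the branching property these counts are Poisson variables, whose tails are light enough for a union bound over scales and levels.

The topology, on the other hand, retains none of the randomness. The Brownian tree is almost surely homeomorphic to a fixed dendrite, the continuum self-similar tree \cite{CH08,BT}. In this work we are interested in the intermediate notion of quasisymmetric geometry. A continuous injection $f$ between metric spaces is a \emph{quasisymmetric embedding} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that, for all $x,y,z$ and $t>0$,
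\begin{equation}\label{eq:qs}
  d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad d(f(x),f(y))\le\eta(t)\,d(f(x),f(z)).
\end{equation}
Two spaces are \emph{quasisymmetrically equivalent} if there is such a map from one onto the other.

Bonk and Meyer \cite{BM20,BM22} uniformised doubling trees of bounded turning, and characterised those which are equivalent to the continuum self-similar tree. The Brownian tree escapes this theory, since it embeds quasisymmetrically into no doubling space (Troscheit \cite{Tro}). This leaves a basic question, which arose from the classification programme of \cite{BT,BM20,BM22} and, to our knowledge, has remained open:
\begin{center}
\emph{Are two independent Brownian trees quasisymmetrically equivalent?}
\end{center}
Budzinski and Sénizergues \cite{BS} proved that no homeomorphism between two independent Brownian trees is $(1-\varepsilon)$-Hölder, for some $\varepsilon>0$. This excludes bi-Lipschitz maps but not quasisymmetries, whose Hölder exponent can be arbitrarily small. The conformal dimension does not help either, as it is almost surely equal to one (Miller and Tian \cite{MTtree}). The closest result is the recent theorem of Miller and Tian \cite{MTrigid} on the Brownian \emph{sphere}: two independent samples are not quasisymmetrically equivalent, and a sample has no nontrivial quasisymmetric automorphism.

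Our first result answers the question in the negative. It also excludes embeddings, even local ones, and covers all pairs of indices.

\begin{theorem}\label{th:indep}
Suppose $\gamma,\gamma'\in(1,2]$. For $\Nb_\gamma\otimes\Nb_{\gamma'}$-a.e. pair $(\Ti,\Ti')$, no nonempty open subset of $\Ti$ admits a quasisymmetric embedding into $\Ti'$.
\end{theorem}

The measure $\Nb_\gamma$ is a mixture of rescaled copies of the stable tree with unit mass, and quasisymmetry is insensitive to scaling. All our statements therefore hold almost surely for the normalised trees, and in particular for the tree coded by a standard Brownian excursion. We also obtain that there is no deterministic model in the quasisymmetric category.

\begin{corollary}\label{cor:model}
Suppose $\gamma\in(1,2]$ and $S$ is a metric space. The set of trees which are quasisymmetrically equivalent to $S$ is $\Nb_\gamma$-negligible.
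\end{corollary}

Comparing different parts of a single tree leads to the following rigidity property.

\begin{theorem}\label{th:self}
Suppose $\gamma\in(1,2]$. Then $\Nb_\gamma$-a.e., for every open set $U\subset\Ti$, the inclusion is the only quasisymmetric embedding of $U$ into $\Ti$.
\end{theorem}

Independence cannot be dropped from Theorem~\ref{th:indep}. Indeed, Curien and Haas \cite{CuHa} proved that, for $\gamma'<\gamma$, a $\gamma'$-stable tree contains a randomly rescaled $\gamma$-stable tree as a closed subtree. Our last result shows that this order cannot be reversed by any coupling and any quasisymmetric distortion.

\begin{theorem}\label{th:index}
There exist sets $\Omega_\gamma$ of full $\Nb_\gamma$-measure, $\gamma\in(1,2]$, with the following property. If $\gamma<\gamma'$, $\Ti\in\Omega_\gamma$ and $\Ti'\in\Omega_{\gamma'}$, then no nonempty open subset of $\Ti$ admits a quasisymmetric embedding into $\Ti'$.
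\end{theorem}

Together with \cite{CuHa}, this shows that normalised trees of indices $\gamma$ and $\gamma'$ can be coupled so that the first embeds quasisymmetrically into the second if and only if $\gamma'\le\gamma$. In particular, the index of a stable tree is determined by its quasisymmetry class.

Let us outline the proof of Theorem~\ref{th:indep}. We take from \cite{Bal} the idea of regarding exceptional local branching as a geometric feature of the tree, and of locating it by Poisson counts across scales. Here the counts are used twice: from below to find a rare configuration in $\Ti$, and from above to exclude all its possible images in $\Ti'$. The difficulty is that a quasisymmetry can shift scales, and can turn a rare configuration into a much less rare one. In a related setting this freedom is enough to match two independent samples: Basu and Sly \cite{BaSl} proved that independent Poisson processes on the line are roughly isometric.

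We use \emph{combs}, made of $k$ tall subtrees attached at distinct points of a short arc. They have two useful features.
\begin{enumerate}[(i)]
\item A comb has probability $\e^{-k\log k+O(k)}$ at a given scale, and bounded distortion only changes the term $O(k)$.
\item The attachment points form a ruler. Once their images are known, the image of every tooth has a prescribed length, up to a constant, on about $\log k$ scales. Reproducing the \emph{typical} fluctuations of the teeth on these scales then costs a further factor $\e^{-ck\log k}$.
\end{enumerate}
Near a branch point of $\Ti$, a comb appears within the first $\e^{k\log k+O(k)}$ dyadic scales. Only a comparable number of scales is available near the image of this point, which is too few to pay for (ii).

The paper is organised as follows. Section~\ref{sec:notations} recalls the properties of stable trees that we need, and Section~\ref{sec:prelim} gathers some preliminary lemmas. In Section~\ref{sec:rigidity} we construct combs (Subsection~\ref{ssec:lower}), bound the probability of their images (Subsection~\ref{ssec:upper}), and prove the main results (Subsections~\ref{ssec:proofs} and~\ref{ssec:index}).

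\section{Stable trees: notations and basic properties}\label{sec:notations}

Let $\Tbb$ be the space of compact rooted $\mathbb R$-trees, up to root-preserving isometry, with the pointed Gromov--Hausdorff metric. For $\Ti\in\Tbb$, we write $\arc{x,y}$ for the arc between two vertices, $|x|:=d(\rho,x)$ for the height of $x$, and $h(\Ti):=\max_x|x|$. The set of descendants of $x$ is $\Ti_x:=\{y:x\in\arc{\rho,y}\}$. The tree obtained by multiplying distances by $r$ is denoted $r\Ti$.

The \emph{multiplicity} of $x$ is the number of components of $\Ti\setminus\{x\}$, and $x$ is a \emph{branch point} if this number is at least three. An \emph{arm} at a branch point $x$ is the closure of a component of $\Ti\setminus\{x\}$ which does not contain $\rho$, rooted at $x$. Every branch point has at least two arms, and a compact tree has countably many arms.

Given $\sigma\in\Ti$, the \emph{side trees along $\sigma$} are the closures of the components of $\Ti\setminus\arc{\rho,\sigma}$, each rooted at the point where it meets $\arc{\rho,\sigma}$. For $0<t<|\sigma|$, the union of the side trees attached at height $t$, if there are any, is called the \emph{bush} at height $t$. It is again a rooted tree. We identify the family of bushes along $\sigma$ with a point measure on $(0,|\sigma|)\times\Tbb$.

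Fix $\gamma\in(1,2]$ and write $\Nb=\Nb_\gamma$. The following facts are taken from \cite[Section 4]{DLG05}. For $a>0$,
\[
  \Nb\bigl(h(\Ti)\ge a\bigr)=\Nb\bigl(h(\Ti)>a\bigr)=v(a):=\bigl((\gamma-1)a\bigr)^{-1/(\gamma-1)},
\]
and $\Nb(rD)=r^{-1/(\gamma-1)}\Nb(D)$ for measurable $D\subset\Tbb$. Each level $a$ carries a local time measure $\ell^a$, whose total mass $\langle\ell^a\rangle$ satisfies
\begin{equation}\label{eq:laplace}
  \Nb\bigl(1-\e^{-\lambda\langle\ell^a\rangle}\bigr)=u_a(\lambda):=\bigl((\gamma-1)a+\lambda^{1-\gamma}\bigr)^{-1/(\gamma-1)}.
\end{equation}
The mass measure $\mb=\int_0^\infty\ell^a\,\dt a$ has full support and is carried by the leaves. All branch points have multiplicity three if $\gamma=2$, and infinite multiplicity if $\gamma<2$.

\medskip
\noindent\textbf{Branching property.} Consider the closures of the components of $\{x:|x|>a\}$, which we call the \emph{subtrees above level $a$}, together with their roots. Under $\Nb(\,\cdot\mid h(\Ti)>a)$ and given the tree below level $a$, they form a Poisson measure with intensity $\ell^a(\dt\sigma)\Nb(\dt C)$ \cite[Th.~4.2]{DLG05}.

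\medskip
\noindent\textbf{Spinal decomposition.} The measure $\Qb_a(\dt\Ti\,\dt\sigma):=\Nb(\dt\Ti)\ell^a(\dt\sigma)$ is a probability. Let $(t_i,C_i)$ list the side trees along $\sigma$ with their attachment heights. By \cite[Th.~4.5]{DLG05}, for measurable $\Phi\ge0$,
\[
  \Qb_a\Bigl(\exp\Bigl(-\sum_i\Phi(t_i,C_i)\Bigr)\Bigr)=\exp\Bigl(-\int_0^a\psi'\bigl(\Nb(1-\e^{-\Phi(t,\cdot)})\bigr)\,\dt t\Bigr).
\]
In other words, under $\Qb_a$ the bushes along $\sigma$ form a Poisson measure on $(0,a)\times\Tbb$ with intensity $\dt t\,\Pi(\dt S)$, where $\Pi$ is as follows. If $\gamma=2$, then $\Pi=2\Nb$. If $\gamma<2$, let $\nu$ be the measure on $(0,\infty)$ with $\int(1-\e^{-\lambda\Delta})\nu(\dt\Delta)=\gamma\lambda^{\gamma-1}$. Under $\Pi$, a number $\Delta$ is drawn according to $\nu$, and the atoms of a Poisson measure with intensity $\Delta\Nb$ are glued at their roots.

In both cases, for every measurable $D\subset\Tbb$,
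\begin{equation}\label{eq:bush}
  \Pi\bigl(\text{one of the trees forming }S\text{ lies in }D\bigr)=\gamma\,\Nb(D)^{\gamma-1}.
\end{equation}
In particular,
\begin{equation}\label{eq:bushheight}
  \Pi\bigl(h(S)\ge s\bigr)=\gamma\,v(s)^{\gamma-1}=\kappa/s.
\end{equation}

We use the Mecke formula \cite[Th.~4.1 and 4.4]{LP} several times. It implies that, for a Poisson measure with intensity $\mu$, the expected number of $k$-tuples of distinct atoms lying in a set $W$ is $\mu^{\otimes k}(W)$. When a second index $\gamma'$ is present, the associated objects are written $\Nb'$, $v'$, $\Pi'$ and $\kappa'$.

\section{Preliminary lemmas}\label{sec:prelim}

We start with a way to transfer almost sure properties from the whole tree to its parts.

\begin{lemma}\label{lem:null}
Suppose $\mathcal N\subset\Tbb$ is $\Nb$-negligible and $\mathcal N_2\subset\Tbb^2$ is $\Nb\otimes\Nb$-negligible. The following hold $\Nb$-a.e.
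\begin{enumerate}[(i)]
\item For $\mb$-a.e. $\sigma$, no side tree along $\sigma$ lies in $\mathcal N$, and no pair of distinct side trees along $\sigma$ lies in $\mathcal N_2$.
\item No arm of $\Ti$ lies in $\mathcal N$.
\item Every nonempty open set contains $\Ti_x$ for some branch point $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\Qb_a$, the side trees form a Poisson measure with intensity of the form $\Lambda(\dt t)\Nb(\dt C)$, conditionally on the variables $\Delta$ when $\gamma<2$. The Mecke formula gives (i) under $\Qb_a$, and we integrate over $a$.

An arm at $x$ is a side tree along every $\sigma\neq x$ which belongs to another arm at $x$. These vertices form a nonempty open set, which has positive mass. Hence (ii) follows from (i).

Since $\Pi$ is infinite, $\mb$-a.e. $\sigma$ is a leaf at which branch points $x\in\arc{\rho,\sigma}$ accumulate. As $x$ increases to $\sigma$, the compact sets $\Ti_x$ decrease to $\{\sigma\}$, so their diameters tend to zero. As $\mb$ has full support, this proves (iii).
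\end{proof}

The next lemma controls all long paths from the root at once. For $a>0$, let $\mathcal P_a$ be a Poisson measure on $(0,a)\times\Tbb$ with intensity $\dt t\,\Pi(\dt S)$. For a measurable set $E$ of point measures on $(0,a)\times\Tbb$, define
\[
  G(a,E):=\left\{\Ti:\begin{array}{l}\text{there is $w\in\Ti$ with $|w|\ge2a$ such that the bushes along $w$}\\ \text{attached at heights in $(0,a)$ form a configuration in $E$}\end{array}\right\}.
\]

\begin{lemma}\label{lem:first}
For every $a>0$ and every measurable $E$, we have $\Nb(G(a,E))\le v(a)\,\Pb(\mathcal P_a\in E)$.
\end{lemma}

\begin{proof}
Let $Y$ count the subtrees above level $a$ which have height at least $a$, and whose root $\sigma$ is such that the bushes along $\sigma$ form a configuration in $E$. Then $G(a,E)=\{Y\ge1\}$. Grafting a tree at $\sigma$ does not change the bushes attached strictly below $\sigma$. The branching property and the Mecke formula therefore give
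\[
  \Nb(Y)=v(a)\,\Qb_a(\text{the bushes along $\sigma$ lie in }E)=v(a)\,\Pb(\mathcal P_a\in E).\qedhere
\]
\end{proof}

For Theorem~\ref{th:index} we need to know how close to a branch point two long paths can separate. Let $F(t,s)$ be the set of trees having two vertices of height greater than $s$ whose most recent common ancestor has height at most $t$. This set increases with $t$ and decreases with $s$.

\begin{lemma}\label{lem:fork}
Suppose $\gamma\in(1,2)$. Then $\Nb$-a.e., for every branch point $x$ and all $1<\theta<\kappa<\theta'$, the following holds for all sufficiently small $s$: at least two arms at $x$ lie in $F(s^\theta,s)$, and no arm at $x$ lies in $F(s^{\theta'},s)$.
\end{lemma}

\begin{proof}
We first recall a classical computation on reduced trees (see \cite[Section 2.7]{DLG02}). For $0<t<s$, the set $F(t,s)$ is the event that at least two subtrees above level $t$ are higher than $s-t$. Given the tree below level $t$, their number is Poisson with mean $\lambda\langle\ell^t\rangle$, where $\lambda=v(s-t)$. By \eqref{eq:laplace}, $u_t(\lambda)=v(s)$ and $u_t'(\lambda)=(v(s)/\lambda)^\gamma$. Hence
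\[
  \Nb(F(t,s))=u_t(\lambda)-\lambda u_t'(\lambda)=v(s)\,\frac ts=v(1)\,t\,s^{-\kappa}.
\]

Now take a Poisson measure with intensity $\Delta\Nb$, where $\Delta\in(0,\infty)$. The number of its atoms in $F(2^{-(n+1)\theta},2^{-n})$ is Poisson with mean of order $2^{n(\kappa-\theta)}$. The number of its atoms in $F(2^{-n\theta'},2^{-n-1})$ has mean of order $2^{-n(\theta'-\kappa)}$. By the Borel--Cantelli lemma, for all large $n$ the first number is at least two and the second is zero. By monotonicity, the atoms satisfy both assertions for all small $s$, and simultaneously for all $\theta$ and $\theta'$.

By the spinal decomposition, for $\mb$-a.e. $\sigma$ this applies to the trees forming each bush along $\sigma$. If $x$ is a branch point and $\sigma\ne x$ lies in an arm at $x$, the bush at $x$ consists of all the other arms. We conclude by choosing such a $\sigma$ in two different arms at $x$.
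\end{proof}

We turn to embeddings. If $f$ is a continuous injection from a connected subset $S$ of an $\mathbb R$-tree into an $\mathbb R$-tree $\Ti'$, uniqueness of arcs gives $f(\arc{x,y})=\arc{f(x),f(y)}$. Consequently:
\begin{itemize}
\item distinct components of $S\setminus\{x\}$ are sent into distinct components of $\Ti'\setminus\{f(x)\}$;
\item if $S$ is a rooted tree and $f$ preserves the roots, then $f$ preserves the ancestral order and most recent common ancestors. It also sends a side tree along $\sigma$ rooted at $x$ into a side tree along $f(\sigma)$ rooted at $f(x)$.
\end{itemize}

\begin{lemma}\label{lem:arm}
Suppose $\Ti$ satisfies Lemma~\ref{lem:null}(iii), $U\subset\Ti$ is nonempty and open, $\Ti'\in\Tbb$, and $f:U\to\Ti'$ is a continuous injection. Then $f$ restricts to a root-preserving map from an arm $A\subset U$ of $\Ti$ into an arm of $\Ti'$.
\end{lemma}

\begin{proof}
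Choose a branch point $x$ with $\Ti_x\subset U$. As $U$ also contains a ball around $x$, the vertex $f(x)$ is a branch point of $\Ti'$. Two arms at $x$ are sent into the closures of two distinct components of $\Ti'\setminus\{f(x)\}$. At most one of these components contains the root.
\end{proof}

Finally, let $\Ei\subset\Tbb^2$ be the set of pairs $(\Ti,\Ti')$ such that $\Ti$ is not a point and embeds quasisymmetrically into $\Ti'$. The roots play no role in this definition.

\begin{lemma}\label{lem:borel}
The set $\Ei$ is Borel.
\end{lemma}

\begin{proof}
On a connected space one can take $\eta(t)=L\max(t^{1/L},t^L)$ in \eqref{eq:qs}, for some integer $L$ (see \cite{TV} or \cite[Chapter 11]{Hei}). It is therefore enough to fix $L$ and check that the following set is closed: the pairs with $\diam\Ti\ge1/L$ which admit an embedding $f$ with this $\eta$ and $\diam f(\Ti)\ge1/L$.

Such maps satisfy $d(f(x),f(y))\le\eta(2L\,d(x,y))\diam\Ti'$. Along a convergent sequence of pairs they are thus equicontinuous, and the Arzelà--Ascoli argument gives a limit map. The limit satisfies \eqref{eq:qs} and its image has diameter at least $1/L$. A non-constant map satisfying \eqref{eq:qs} is injective.
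\end{proof}

\section{Quasisymmetric rigidity of stable trees}\label{sec:rigidity}

\subsection{Lower bound: existence of combs}\label{ssec:lower}

Fix an integer $M\ge1$. Given a vertex $w$ of a rooted tree and $0<s\le|w|/2$, we say that the scale $s$ is \emph{marked along $w$} if at least $M$ bushes along $w$, each of height at least $s$, are attached at heights in $(s,2s)$.

By \eqref{eq:bushheight}, under $\Qb_1$ the scales $2^{-j}$, $j\ge1$, are marked along $\sigma$ independently, each with probability
\[
  p=p(M):=\Pb\bigl(\mathrm{Poisson}(\kappa)\ge M\bigr)>0.
\]
The law of large numbers provides an integer $J_0$ such that the following event has positive $\Qb_1$-probability:
\begin{equation}\label{eq:dense}
  \text{for all }J\ge J_0,\qquad\#\{1\le j\le J:2^{-j}\text{ is marked along }\sigma\}\ge pJ/2.
\end{equation}
Let $D$ be the set of trees in which the vertices satisfying \eqref{eq:dense} have positive $\ell^1$-measure. Then $0<\Nb(D)\le v(1)$. Setting $b=b(M):=\gamma\Nb(D)^{\gamma-1}$, we get from \eqref{eq:bush} and scaling that
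\begin{equation}\label{eq:teeth}
  \Pi\bigl(\text{one of the trees forming }S\text{ lies in }rD\bigr)=b/r.
\end{equation}

Let $J\ge J_0$, $k=2^J$ and $r>0$. An \emph{$(M,J,r)$-comb} along $\sigma$ is a family $C_1,\dots,C_k$ of side trees along $\sigma$, called \emph{teeth}, which all lie in $rD$ and whose roots $x_1,\dots,x_k$ satisfy
\begin{equation}\label{eq:positions}
  |x_i|\in r\Bigl[1+\frac{i-1}{k},\,1+\frac{i-1}{k}+\frac1{2k}\Bigr].
\end{equation}
In particular $r\le|x_i|<2r$. Each tooth $C_i$ contains a vertex $w_i$ with $d(x_i,w_i)=r$ along which, in $C_i$, at least $pJ/2$ of the scales $2^{-j}r$, $1\le j\le J$, are marked. We set
\[
  n_J=n_J(M):=\bigl\lceil(8k/b)^k\bigr\rceil.
\]

Call a tree \emph{generic} if it has a vertex $\sigma\ne\rho$ with the following property: for every $M$ and all sufficiently large $J$, there is an $(M,J,2^{-n})$-comb along $\sigma$ for some integer $n\in[n_J,2n_J]$.

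\begin{lemma}\label{lem:comb}
$\Nb$-a.e. tree is generic.
\end{lemma}

\begin{proof}
We work under $\Qb_a$, with $M$ fixed and $J$ so large that $k\ge b$ and $2^{1-n_J}<a$. Let $r=2^{-n}$ with $n\ge n_J$. The intervals in \eqref{eq:positions} are disjoint and have length $r/(2k)$. By \eqref{eq:teeth}, there is an $(M,J,r)$-comb along $\sigma$ with probability
\[
  \bigl(1-\e^{-b/(2k)}\bigr)^k\ge\bigl(b/(4k)\bigr)^k.
\]
These events are independent for distinct values of $n$, because the intervals $[2^{-n},2^{1-n})$ are disjoint. The probability that none of them occurs for $n\in[n_J,2n_J]$ is therefore at most
\[
  \exp\bigl(-n_J(b/(4k))^k\bigr)\le\exp(-2^k).
\]
This is summable in $J$. By the Borel--Cantelli lemma, the required property holds $\Qb_a$-a.s. for every $M$. Integrating over $a$ shows that $\Nb$-a.e. it holds for $\mb$-a.e. $\sigma$.
\end{proof}

\subsection{Upper bound: images of combs}\label{ssec:upper}

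The following lemma is the core of the argument. The tree $\Ti$ in it is deterministic.

\begin{lemma}\label{lem:rooted}
Suppose $\Ti$ is generic and $\gamma'\in(1,2]$. The set of trees $\Ti'$ for which there exists a root-preserving quasisymmetric embedding $\Ti\to\Ti'$ is $\Nb'$-negligible.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the constants.} Let $\sigma$ be the vertex given by genericity. Fix integers $H\ge2$ and $j_0\ge1$, and a number $a\in\{2^n:n\in\mathbb Z\}$. Let $\Bi$ be the set of trees $\Ti'$ admitting a root-preserving embedding $f:\Ti\to\Ti'$ which satisfies \eqref{eq:qs} with
\begin{equation}\label{eq:constants}
  \eta(4)\le H,\qquad\eta(2^{1-j_0})<\frac1{4H^2},\qquad 2a\le|f(\sigma)|\le4a.
\end{equation}
There are countably many choices of $(H,j_0,a)$, so it suffices to prove that $\Bi$ is negligible.

Choose $M$ so large that
\begin{equation}\label{eq:M}
  (\kappa'H^3)^M/M!\le\e^{-1}.
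\end{equation}
This fixes $p$, $b$ and $(n_J)$. For each large $J$, choose an $(M,J,r)$-comb along $\sigma$ with $2^{-2n_J}\le r\le2^{-n_J}$, and vertices $w_i\in C_i$ as above. For $i\le k/2$, let
\[
  I_i:=\{j_0\le j\le J:\text{the scale }2^{-j}r\text{ is marked along }w_i\text{ in }C_i\},
\]
and set $I_i:=\emptyset$ for $i>k/2$. If $J$ is large, $\#I_i\ge pJ/2-j_0\ge pJ/4$ for $i\le k/2$. Hence
\begin{equation}\label{eq:marks}
  \sum_{i=1}^k\#I_i\ge pJk/8.
\end{equation}
The sets $I_i$ depend on neither $\Ti'$ nor $f$.

\medskip
\emph{Step 2: the image of the comb.} Suppose $\Ti'\in\Bi$, and let $f$ be a corresponding embedding. Put $y_i:=|f(x_i)|$, so that $0<y_1<\dots<y_k$. Let $R$ be the integer power of $2$ such that $R/2<y_k\le R$, and set
\[
  \delta:=R/(4H^2).
\]

We first bound the number of possible values of $R$. If $u,u'\in\arc{\rho,\sigma}$ and $|u'|\le2|u|$, then $|f(u')|\le H|f(u)|$. Since $|x_k|\ge2^{-2n_J}$, iterating this inequality gives $y_k\ge2aH^{-2n_J-c}$, where $c$ depends only on $|\sigma|$. For $J$ large we also have $|x_k|\le2^{1-j_0}|\sigma|$, and then \eqref{eq:constants} gives $y_k\le a/4$. Thus $R$ belongs to a deterministic set $\mathcal R_J\subset(0,a)$ with
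\begin{equation}\label{eq:scales}
  \#\mathcal R_J\le c_0\,n_J,
\end{equation}
where $c_0$ does not depend on $J$.

The tooth $C_i$ is sent into a side tree $C_i'$ along $f(\sigma)$, rooted at $f(x_i)$. We have $d(x_i,\rho)\le2d(x_i,w_i)$ and $|x_k|\le2|x_i|$. Applying \eqref{eq:qs} twice,
\begin{equation}\label{eq:long}
  d(f(x_i),f(w_i))\ge\frac{y_i}{H}\ge\frac{y_k}{H^2}\ge2\delta.
\end{equation}

Now let $i\le k/2$ and $j\in I_i$. Put $s:=2^{-j}r$ and $m:=2^{J-j}$, so that $i+m\le k$ and $s=mr/k$. By \eqref{eq:positions},
\[
  s/2\le d(x_i,x_{i+m})\le3s/2.
\]
We use the image of the arc $\arc{x_i,x_{i+m}}$ as a unit of length:
\begin{equation}\label{eq:ruler}
  L_{ij}(y):=y_{i+2^{J-j}}-y_i=d(f(x_i),f(x_{i+m})).
\end{equation}
Since the scale $s$ is marked, there are $M$ distinct vertices $z\in\arc{x_i,w_i}$ with $s<d(x_i,z)<2s$ which carry a bush of height at least $s$. For each of them, $d(x_i,z)\le4d(x_i,x_{i+m})$ and $d(x_i,x_{i+m})\le2d(x_i,z)$. Therefore
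\begin{equation}\label{eq:window}
  L_{ij}(y)/H\le d(f(x_i),f(z))\le HL_{ij}(y).
\end{equation}
Moreover $d(x_i,z)\le2^{1-j_0}d(x_i,\rho)$, so that
\[
  d(f(x_i),f(z))\le\eta(2^{1-j_0})\,y_i<\delta.
\]
Finally, the bush at $z$ contains a vertex $z'$ with $d(z,z')\ge s\ge d(z,x_i)/2$. By \eqref{eq:qs} and \eqref{eq:window}, $d(f(z),f(z'))\ge L_{ij}(y)/H^2$. In the tree $C_i'$, the vertex $f(z)$ thus carries a bush along $f(w_i)$ whose height is at least $L_{ij}(y)/H^2$.

Let us record these properties. For $L>0$, set
\[
  W(L):=\{(t,S):t\le HL,\ h(S)\ge L/H^2\}.
\]
For any increasing vector $y=(y_1,\dots,y_k)$, define $L_{ij}(y)$ by the first equality in \eqref{eq:ruler}. Let $E_i(y)$ be the set of point measures on $(0,\delta)\times\Tbb$ which contain pairwise disjoint sets of $M$ atoms, one for each $j\in I_i$, the set indexed by $j$ being contained in $W(L_{ij}(y))$. If $I_i=\emptyset$, this is no condition.

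The vertices $z$ associated with different values of $j$ are distinct, as the intervals $(2^{-j}r,2^{1-j}r)$ are disjoint. Together with \eqref{eq:long}, the previous paragraph therefore shows that
\[
  C_i'\in G(\delta,E_i(y))\qquad\text{for every }1\le i\le k.
\]

Let $E^{J,R}$ be the set of point measures on $(0,a)\times\Tbb$ having atoms $(y_1,S_1),\dots,(y_k,S_k)$ with $0<y_1<\dots<y_k\le R$ such that, for every $i$, one of the trees forming $S_i$ lies in $G(\delta,E_i(y))$. Since $|f(\sigma)|\ge2a$, we have proved that for all large $J$,
\begin{equation}\label{eq:inclusion}
  \Bi\subset\bigcup_{R\in\mathcal R_J}G(a,E^{J,R}).
\end{equation}

\medskip
\emph{Step 3: counting.} Let $\mathcal P'_a$ and $\mathcal P'_\delta$ be the Poisson measures of Lemma~\ref{lem:first} for the index $\gamma'$. By \eqref{eq:bushheight}, the set $W(L)$ has intensity
\[
  HL\cdot\kappa'H^2/L=\kappa'H^3,
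\]
whatever the value of $L$. We bound the probability of $E_i(y)$ by the expected number of families of disjoint $M$-sets as in its definition. The Mecke formula and \eqref{eq:M} give
\[
  \Pb\bigl(\mathcal P'_\delta\in E_i(y)\bigr)\le\Bigl(\frac{(\kappa'H^3)^M}{M!}\Bigr)^{\#I_i}\le\e^{-\#I_i}.
\]
Note that the sets $W(L_{ij}(y))$ need not be disjoint for this bound. By Lemma~\ref{lem:first} and \eqref{eq:bush},
\begin{align*}
  \Pi'\bigl(\text{one of the trees forming }S\text{ lies in }G(\delta,E_i(y))\bigr)
  &\le\gamma'\bigl(v'(\delta)\,\e^{-\#I_i}\bigr)^{\gamma'-1}\\
  &=\frac{\kappa'}{\delta}\,\e^{-(\gamma'-1)\#I_i},
\end{align*}
uniformly in $y$.

The simplex $\{0<y_1<\dots<y_k\le R\}$ has volume $R^k/k!$, and $R/\delta=4H^2$. A second application of the Mecke formula, together with \eqref{eq:marks}, yields
\[
  \Pb\bigl(\mathcal P'_a\in E^{J,R}\bigr)\le\frac{(4\kappa'H^2)^k}{k!}\,\exp\bigl(-(\gamma'-1)pJk/8\bigr).
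\]
For large $J$ we have $n_J\le2(8k/b)^k\le2(8\e/b)^k\,k!$. By \eqref{eq:scales} and Lemma~\ref{lem:first}, the right-hand side of \eqref{eq:inclusion} has $\Nb'$-measure at most
\[
  2c_0\,v'(a)\,\Bigl(\frac{32\e\,\kappa'H^2}{b}\,\e^{-(\gamma'-1)pJ/8}\Bigr)^{k}.
\]
The constants $c_0$, $H$, $b$ and $p$ do not depend on $J$. This quantity therefore tends to zero as $J\to\infty$, and $\Bi$ is negligible.
\end{proof}

\subsection{Proofs of Theorems \ref{th:indep} and \ref{th:self}}\label{ssec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:indep}]
By Lemmas~\ref{lem:comb} and~\ref{lem:null}, $\Nb$-a.e. tree $\Ti$ has only generic arms and satisfies Lemma~\ref{lem:null}(iii). Fix such a tree. Let $\mathcal N$ be the set of trees into which some arm of $\Ti$ has a root-preserving quasisymmetric embedding. As $\Ti$ has countably many arms, $\mathcal N$ is $\Nb'$-negligible by Lemma~\ref{lem:rooted}. By Lemma~\ref{lem:null}(ii), $\Nb'$-a.e. tree $\Ti'$ has no arm in $\mathcal N$. Lemma~\ref{lem:arm} then gives:
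\begin{equation}\label{eq:quenched}
  \begin{array}{l}\text{for $\Nb$-a.e. $\Ti$, the set of trees $\Ti'$ into which some nonempty}\\ \text{open subset of $\Ti$ embeds quasisymmetrically is $\Nb'$-negligible.}\end{array}
\end{equation}

It remains to pass to the product measure. By \eqref{eq:quenched}, Lemma~\ref{lem:borel} and Fubini's theorem,
\begin{equation}\label{eq:Enull}
  (\Nb\otimes\Nb')(\Ei)=0.
\end{equation}
Suppose $\Ti$ satisfies Lemma~\ref{lem:null}(iii) and a nonempty open subset of $\Ti$ embeds into $\Ti'$. Then so does an arm of $\Ti$. Hence $(\Ti,\Ti')$ lies in the measurable set of pairs for which
\[
  \mb\bigl(\{\sigma\in\Ti:(C,\Ti')\in\Ei\text{ for some side tree $C$ along $\sigma$}\}\bigr)>0.
\]
For $\Nb'$-a.e. $\Ti'$, the section of this set is $\Nb$-negligible by \eqref{eq:Enull} and Lemma~\ref{lem:null}(i). The set is therefore negligible for the product measure.
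\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
Take $\gamma'=\gamma$. If no tree equivalent to $S$ has the property in \eqref{eq:quenched}, these trees form a negligible set. Otherwise, one of them has this property and embeds into all the others, so the same conclusion holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:self}]
By \eqref{eq:Enull} with $\gamma'=\gamma$, we may assume that $\Ti$ satisfies Lemma~\ref{lem:null} with $\mathcal N_2=\Ei$. Suppose $f:U\to\Ti$ is a quasisymmetric embedding other than the inclusion. By continuity, there is a nonempty open set $V\subset U$ with $f(V)\cap V=\emptyset$. By Lemma~\ref{lem:arm}, $f$ restricts to a root-preserving map from an arm $A\subset V$ into an arm of $\Ti$.

Choose a branch point $z\in A$ other than the root of $A$, and two arms $A_1,A_2$ at $z$. Since $f$ preserves the ancestral order on $A$, it sends $A_1$ and $A_2$ into two distinct arms at $f(z)$. Apart from the point $f(z)$, the arc $\arc{\rho,z}$ meets at most one arm at $f(z)$. After relabelling, we may thus assume that $f(A_1\setminus\{z\})$ is disjoint from $\arc{\rho,z}$. It is also disjoint from $A_1\cup A_2\subset V$.

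Let $\sigma\in A_2\setminus\{z\}$. Then $A_1$ is a side tree along $\sigma$, and $\arc{\rho,\sigma}\subset\arc{\rho,z}\cup A_2$. The connected set $f(A_1\setminus\{z\})$ avoids both $\arc{\rho,\sigma}$ and $A_1$. Consequently $f(A_1)$ is contained in a side tree $C\ne A_1$ along $\sigma$, and $(A_1,C)\in\Ei$. Since $\mb(A_2\setminus\{z\})>0$, this contradicts Lemma~\ref{lem:null}(i).
\end{proof}

\subsection{Proof of Theorem \ref{th:index}}\label{ssec:index}

Let $\Omega_\gamma$ be the set of trees which satisfy Lemma~\ref{lem:null}(iii), whose branch points have the multiplicity stated in Section~\ref{sec:notations}, and which satisfy the conclusion of Lemma~\ref{lem:fork} if $\gamma<2$. It has full $\Nb_\gamma$-measure.

Suppose that $\gamma<\gamma'$, $\Ti\in\Omega_\gamma$, $\Ti'\in\Omega_{\gamma'}$, and that $f$ is a quasisymmetric embedding of a nonempty open set $U\subset\Ti$ into $\Ti'$. Choose a branch point $x$ with $\Ti_x\subset U$. As $\gamma<2$, it has infinitely many arms. Hence $f(x)$ has infinite multiplicity, and $\gamma'<2$. Since $\kappa'<\kappa$, we may fix numbers
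\[
  \kappa'<\theta'<\theta''<\theta<\kappa.
\]

For $0<s\le h(\Ti_x)$, define
\[
  \varphi(s):=\max\{d(f(x),f(u)):u\in\Ti_x,\ d(x,u)\le s\}>0.
\]
By \eqref{eq:qs}, $d(f(x),f(u))\ge\varphi(s)/\eta(1)$ whenever $u\in\Ti_x$ and $d(x,u)\ge s$. Moreover, if $\varepsilon\in(0,1)$ is such that $\eta(\varepsilon)\le1/2$, comparison with a vertex at distance $s$ from $x$ gives $\varphi(\varepsilon s)\le\varphi(s)/2$. There are thus constants $c,\alpha>0$ such that
\begin{equation}\label{eq:holder}
  \varphi(s)\le c\,s^\alpha.
\end{equation}

For all small $s$, two arms at $x$ lie in $F(s^\theta,s)$. At least one of them is sent into an arm $A'$ at $f(x)$. Since $f$ then preserves most recent common ancestors on this arm,
\[
  A'\in F\Bigl(\varphi(s^\theta),\frac{\varphi(s)}{2\eta(1)}\Bigr).
\]
Apply the second assertion of Lemma~\ref{lem:fork} at $f(x)$, recalling that $\varphi(s)\to0$. For all $s$ below some $s_0<1$, it forces
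\[
  \varphi(s^\theta)>\Bigl(\frac{\varphi(s)}{2\eta(1)}\Bigr)^{\theta'}\ge\varphi(s)^{\theta''}.
\]
Fix $s<s_0$ and iterate. Using \eqref{eq:holder}, we obtain for every $n\ge1$
\[
  \varphi(s)^{(\theta'')^n}\le\varphi\bigl(s^{\theta^n}\bigr)\le c\,s^{\alpha\theta^n}.
\]
Since $\theta''<\theta$, this is impossible for large $n$.\qed

\begin{thebibliography}{99}\small

\bibitem{Aldous} D. Aldous. The continuum random tree I. \emph{Ann. Probab.} 19 (1991), 1--28.

\bibitem{Bal} P. Balança. Uniform multifractal structure of stable trees. arXiv:1508.00229, 2015.

\bibitem{BaSl} R. Basu and A. Sly. Lipschitz embeddings of random sequences. \emph{Probab. Theory Related Fields} 159 (2014), 721--775.

\bibitem{BM20} M. Bonk and D. Meyer. Quasiconformal and geodesic trees. \emph{Fund. Math.} 250 (2020), 253--299.

\bibitem{BM22} M. Bonk and D. Meyer. Uniformly branching trees. \emph{Trans. Amer. Math. Soc.} 375 (2022), 3841--3897.

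\bibitem{BT} M. Bonk and H. Tran. The continuum self-similar tree. In \emph{Fractal Geometry and Stochastics VI}, Birkhäuser, 2021.

\bibitem{BS} T. Budzinski and D. Sénizergues. Maximum agreement subtrees and Hölder homeomorphisms between Brownian trees. \emph{J. Éc. polytech. Math.} 11 (2024).

\bibitem{CH08} D. Croydon and B. Hambly. Self-similarity and spectral asymptotics for the continuum random tree. \emph{Stochastic Process. Appl.} 118 (2008), 730--754.

\bibitem{CuHa} N. Curien and B. Haas. The stable trees are nested. \emph{Probab. Theory Related Fields} 157 (2013), 847--883.

\bibitem{DLG02} T. Duquesne and J.-F. Le Gall. Random trees, Lévy processes and spatial branching processes. \emph{Astérisque} 281, 2002.

\bibitem{DLG05} T. Duquesne and J.-F. Le Gall. Probabilistic and fractal aspects of Lévy trees. \emph{Probab. Theory Related Fields} 131 (2005), 553--603.

\bibitem{HM} B. Haas and G. Miermont. The genealogy of self-similar fragmentations with negative index as a continuum random tree. \emph{Electron. J. Probab.} 9 (2004), 57--97.

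\bibitem{Hei} J. Heinonen. \emph{Lectures on Analysis on Metric Spaces}. Springer, 2001.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LGLJ} J.-F. Le Gall and Y. Le Jan. Branching processes in Lévy processes: the exploration process. \emph{Ann. Probab.} 26 (1998), 213--252.

\bibitem{MTtree} J. Miller and Y. Tian. The conformal dimension of the Brownian tree is one. arXiv:2604.25769, 2026.

\bibitem{MTrigid} J. Miller and Y. Tian. Quasisymmetric rigidity of the Brownian sphere. arXiv:2606.10973, 2026.

\bibitem{Tro} S. Troscheit. On quasisymmetric embeddings of the Brownian map and continuum trees. \emph{Probab. Theory Related Fields} 179 (2021), 1023--1046.

\bibitem{TV} P. Tukia and J. Väisälä. Quasisymmetric embeddings of metric spaces. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 5 (1980), 97--114.

\end{thebibliography}

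\end{document}
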